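\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\title{Seven mutually touching infinite cylinders:\\ a proof by pocket calculator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boz\'oki, Lee and R\'onyai answered a question of Littlewood by showing that seven infinite circular cylinders of unit radius can all touch one another. They gave two such sets, each certified by software as a root of a system of 20 polynomial equations. We give a short proof that can be checked with a pocket calculator. Eleven of the 21 contacts are built into the coordinates, and the other ten become copies of a single one-line equation. Near a known approximate root, seven of these equations and three integer combinations of the ten change sign across a box, so the Poincar\'e--Miranda theorem gives an exact root. The angle of the first two cylinders may be varied, which yields continuum many non-congruent sets.
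\end{abstract}

\noindent\emph{Keywords:} touching cylinders, equidistant lines, Poincar\'e--Miranda theorem

\section{Littlewood's problem and a system of ten equations}

Littlewood \cite[Problem 7, p.~20]{Littlewood} asked whether seven infinite circular cylinders of unit radius can be placed in $\mathbb R^3$ so that every two of them touch. Two such cylinders touch when their axes are at distance 2, so the question is about seven equidistant lines.

Six cylinders can be found in \cite[p.~98]{BMP}. Pikhitsa, Choi, Kim and Ahn \cite{PCKA} obtained seven numerically. Boz\'oki, Lee and R\'onyai \cite{BLR} proved that seven exist and gave two non-congruent arrangements. Their system has 20 equations in 20 unknowns, and ten of the equations contain more than a hundred monomials each. They located the roots by homotopy continuation and certified them with the programs alphaCertified and INTLAB.

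In the other direction, Bezdek's upper bound of 24 \cite{Bezdek} was lowered to 18 by Koizumi \cite{Koizumi}, to 10 by Dillon, Koizumi and Luo \cite{DKL}, and to 9 by H\"ofer \cite{Hofer}. Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c and Spomer \cite{KLMRS} have now given a computer-assisted proof that the maximum is seven. For the existence of seven cylinders they refer to \cite{BLR}. They also report a Lean formalization of their theorem, which we have not examined.

We prove the theorem of \cite{BLR} in the following form. The only existence result we use is the Poincar\'e--Miranda theorem, and all the numbers needed are printed below.

\medskip
\noindent\textbf{Theorem.} \emph{For every angle $\theta$ with $|\cos\theta|\le 10^{-9}$ there are seven mutually touching infinite circular cylinders of unit radius, two of whose axes make the angle $\theta$. In particular, there are continuum many pairwise non-congruent sets of seven such cylinders.}
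\medskip

The second statement follows from the first, because one set of seven cylinders has only 21 angles between its axes.

Put $c=\cos\theta$. Take horizontal unit vectors $\mathbf e_1,\mathbf e_2$ with $\mathbf e_1\cdot\mathbf e_2=c$ and a vertical unit vector $\mathbf e_3$. The coordinates $x,y,z$ of a point will be its dot products with $\mathbf e_1,\mathbf e_2,\mathbf e_3$; for $c=0$ they are Cartesian. We use one elementary fact. If a nonzero linear form $\alpha x+\beta y+\gamma z$ takes constant values $\delta$ and $\delta'$ on two non-parallel lines, then the distance of the lines equals that of the two parallel planes containing them, namely
\begin{equation}\label{dist}
\frac{|\delta-\delta'|}{\|\alpha\mathbf e_1+\beta\mathbf e_2+\gamma\mathbf e_3\|}
=\frac{|\delta-\delta'|}{\sqrt{\alpha^2+\beta^2+\gamma^2+2c\alpha\beta}}.
\end{equation}

The first two axes are
\[
\ell_1:\ y=0,\ z=-1,\qquad\qquad \ell_2:\ x=0,\ z=1 .
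\]
They make the angle $\theta$ and are at distance 2. Each of the other five axes depends on two real parameters $p_j,q_j$:
\begin{equation}\label{lines}
\ell_j:\quad y=p_j(z+1)+2P_j,\qquad x=q_j(z-1)+2Q_j\qquad(j=3,\dots,7),
\end{equation}
where
\[
P_j=\pm\sqrt{1+p_j^2},\qquad Q_j=\pm\sqrt{1+q_j^2},
\]
with the signs fixed as in Table 1. The line $\ell_j$ is not horizontal, so it is parallel to neither $\ell_1$ nor $\ell_2$. Applying (\ref{dist}) to the forms $y-p_jz$ and $x-q_jz$ shows that $\ell_j$ is at distance 2 from both. Thus eleven contacts hold for all values of the parameters.

For $3\le i<j\le7$ write $\Delta p=p_i-p_j$, define $\Delta q,\Delta P,\Delta Q$ in the same way, and let $W=p_iq_j-p_jq_i$. Put
\[
N=\Delta p\,\Delta Q-\Delta q\,\Delta P-\Delta p\,\Delta q,\qquad
D_c=\sqrt{(\Delta p)^2+(\Delta q)^2+W^2-2c\,\Delta p\,\Delta q}\,.
\]
The form $\Delta p\,x-\Delta q\,y-Wz$ vanishes on the direction vectors $(q_i,p_i,1)$ and $(q_j,p_j,1)$, so it is constant on $\ell_i$ and on $\ell_j$. At $z=0$ we find that its two values differ by
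\[
\Delta p\,(2\Delta Q-\Delta q)-\Delta q\,(2\Delta P+\Delta p)=2N .
\]
If $p_i\ne p_j$, the lines are not parallel, and by (\ref{dist}) their distance is $2|N|/D_c$. It therefore suffices to solve the ten equations
\begin{equation}\label{system}
f_{ij}:=N-\varepsilon_{ij}D_c=0\qquad(3\le i<j\le7)
\end{equation}
with distinct $p_3,\dots,p_7$, for some choice of signs $\varepsilon_{ij}=\pm1$. We take $\varepsilon_{ij}=-1$ for $ij=34,35,57$ and $\varepsilon_{ij}=1$ for the other seven pairs.

\section{Linearizing the system at an approximate root}

In this section $c=0$. Our base point is the second numerical solution in \cite[Table 1]{BLR}, converted to the parameters of (\ref{lines}) and rounded. We use it only as a list of ten numbers, and assume nothing that is proved about it there.

\begin{center}
\begin{tabular}{|c|r|r|r|r|}
\hline
$j$ & \multicolumn{1}{c|}{$p_j^0$} & \multicolumn{1}{c|}{$q_j^0$} & \multicolumn{1}{c|}{$P_j$} & \multicolumn{1}{c|}{$Q_j$}\\ \hline
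3 & $1.39295022$ & $-0.07017062$ & $-1.714733307$ & $1.002458935$\\
4 & $1.09890793$ & $0.47485720$ & $1.485798990$ & $-1.107018229$\\
5 & $2.22762354$ & $1.08380916$ & $-2.441783495$ & $-1.474666842$\\
6 & $5.03313172$ & $-1.94215982$ & $-5.131511952$ & $2.184487301$\\
7 & $-2.49871466$ & $3.64526083$ & $-2.691389038$ & $3.779937370$\\ \hline
\end{tabular}

\smallskip
\textbf{Table 1.} The base point ($p_j^0,q_j^0$ are exact; $P_j,Q_j$ are rounded)
\end{center}

Substituting these numbers gives Table 2. It shows that
\begin{equation}\label{residual}
|f_{ij}|<10^{-7}\quad\text{and}\quad 0.96<D_0<16.5\qquad\text{at the base point.}
\end{equation}

\begin{center}
\begin{tabular}{|c|r|r||c|r|r|}
\hline
$ij$ & \multicolumn{1}{c|}{$N$} & \multicolumn{1}{c||}{$D_0$} & $ij$ & \multicolumn{1}{c|}{$N$} & \multicolumn{1}{c|}{$D_0$}\\ \hline
34 & $-0.96384242$ & $0.96384243$ & 46 & $6.46445205$ & $6.46445205$\\
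35 & $-2.19178571$ & $2.19178572$ & 47 & $7.06786594$ & $7.06786590$\\
36 & $4.72100552$ & $4.72100553$ & 56 & $10.61613273$ & $10.61613272$\\
37 & $7.27889622$ & $7.27889627$ & 57 & $-12.08939720$ & $12.08939722$\\
45 & $1.28940474$ & $1.28940473$ & 67 & $16.43291601$ & $16.43291606$\\ \hline
\end{tabular}

\smallskip
\textbf{Table 2.} Values at the base point, each within $10^{-8}$
\end{center}

Each $f_{ij}$ involves only four of the unknowns. Since $dP_i/dp_i=p_i/P_i$ and $dQ_i/dq_i=q_i/Q_i$,
\begin{equation}\label{deriv}
\begin{aligned}
\frac{\partial f_{ij}}{\partial p_i}&=\Delta Q-\Bigl(1+\frac{p_i}{P_i}\Bigr)\Delta q-\varepsilon_{ij}\,\frac{\Delta p+Wq_j}{D_0},\\[1mm]
\frac{\partial f_{ij}}{\partial q_i}&=-\Delta P-\Bigl(1-\frac{q_i}{Q_i}\Bigr)\Delta p-\varepsilon_{ij}\,\frac{\Delta q-Wp_j}{D_0}.
\end{aligned}
\end{equation}
The other two derivatives are obtained by interchanging $i$ and $j$. This reverses the signs of $W$ and of the four differences, and leaves $f_{ij}$ unchanged. For example, at the base point
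\[
\partial f_{34}/\partial p_3\approx2.1095+0.1023+0.6689=2.8807 .
\]

Introduce new unknowns $\xi_j,\eta_j$ by
\[
p_j=p_j^0+10^{-6}\xi_j,\qquad q_j=q_j^0+10^{-6}\eta_j .
\]
Let $L_{ij}$ be the linear form in $\xi_i,\eta_i,\xi_j,\eta_j$ whose coefficients are the derivatives (\ref{deriv}) at the base point, rounded to two decimals. These forms are listed in Table 3, together with three integer combinations
\[
M_k=\sum m^{(k)}_{ij}L_{ij}\qquad(k=1,2,3).
\]
The multipliers come from Gaussian elimination followed by rounding. The rows $M_k$ are computed exactly from the printed rows $L_{ij}$.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{2.5pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|rr|rr|rr|rr|rr||rrr|}
\hline
 & $\xi_3$ & $\eta_3$ & $\xi_4$ & $\eta_4$ & $\xi_5$ & $\eta_5$ & $\xi_6$ & $\eta_6$ & $\xi_7$ & $\eta_7$ & $m^{(1)}$ & $m^{(2)}$ & $m^{(3)}$\\ \hline
$L_{34}$ & $\mathbf{2.88}$ & $1.48$ & $-3.31$ & $-1.15$ & & & & & & & $6$ & $-37$ & $-68$\\
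$L_{35}$ & $3.14$ & $-2.05$ & & & $-2.14$ & $0.86$ & & & & & $-6$ & $13$ & $25$\\
$L_{36}$ & $-1.73$ & $-2.43$ & & & & & $0.48$ & $\mathbf{-2.37}$ & & & & $-2$ & $-24$\\
$L_{37}$ & $-5.07$ & $-6.31$ & & & & & & & $\mathbf{-3.90}$ & $-0.33$ & & $-12$ & $-15$\\
$L_{45}$ & & & $2.19$ & $-1.61$ & $-1.25$ & $1.38$ & & & & & $6$ & $87$ & $-10$\\
$L_{46}$ & & & $-8.25$ & $-4.89$ & & & $\mathbf{2.40}$ & $0.33$ & & & $-1$ & $39$ & $24$\\
$L_{47}$ & & & $-2.56$ & $-10.71$ & & & & & $-0.37$ & $\mathbf{3.05}$ & & $-27$ & $5$\\
$L_{56}$ & & & & & $\mathbf{-5.45}$ & $-2.74$ & $2.45$ & $-0.27$ & & & $1$ & $-34$ & $-9$\\
$L_{57}$ & & & & & $-1.37$ & $\mathbf{-6.42}$ & & & $-1.05$ & $2.63$ & & $35$ & $5$\\
$L_{67}$ & & & & & & & $-4.94$ & $-13.50$ & $-10.32$ & $-6.64$ & & $2$ & $5$\\ \hline
$M_1$ & $-1.56$ & $\mathbf{21.18}$ & $1.53$ & $-11.67$ & $-0.11$ & $0.38$ & $0.05$ & $-0.60$ & & & & &\\
$M_2$ & $-1.44$ & $-0.83$ & $\mathbf{60.37}$ & $0.94$ & $0.78$ & $-0.30$ & $-0.54$ & $-0.21$ & $-0.60$ & $0.38$ & & &\\
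$M_3$ & $0.23$ & $1.08$ & $-7.62$ & $\mathbf{-76.61}$ & $1.20$ & $0.26$ & $-0.67$ & $-0.27$ & $-0.20$ & $0.15$ & & &\\ \hline
$w$ & $14$ & $7$ & $7$ & $5$ & $32$ & $24$ & $39$ & $26$ & $33$ & $28$ & & &\\ \hline
\end{tabular}

\smallskip
\normalsize
\textbf{Table 3.} Linear forms, multipliers and half-widths $w$ (blank entries are zero)
\end{center}

Let $K\subset\mathbb R^{10}$ be the closed box centered at the origin whose half-widths are given in the last row of Table 3:
\[
|\xi_3|\le14,\quad|\eta_3|\le7,\quad\dots,\quad|\eta_7|\le28 .
\]
The numbers $p_3,\dots,p_7$ stay distinct throughout $K$.

\section{Verification of the root}

Fix $c$ with $|c|\le10^{-9}$, and regard $F_{ij}=10^6f_{ij}$ as a continuous function on $K$. We show first that $F_{ij}$ is close to $L_{ij}$, and then that the ten functions $F_{ij}$ have a common zero.

\subsection{The error of the linearization}

We claim that
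\begin{equation}\label{error}
|F_{ij}-L_{ij}|<1\qquad\text{on }K\text{, for all }3\le i<j\le7 .
\end{equation}
The difference has four sources.

\medskip
\noindent(i) \emph{The residual.} By (\ref{residual}), the value at the base point for $c=0$ contributes less than $0.1$.

\medskip
\noindent(ii) \emph{Rounding.} Each coefficient of $L_{ij}$ is within $0.005$ of the true derivative. The four half-widths belonging to two lines add up to at most $39+26+33+28=126$. Rounding therefore contributes at most $0.63$.

\medskip
\noindent(iii) \emph{The Taylor remainder for $c=0$.} On $K$ each $p_j$ and $q_j$ moves by less than $r=4\cdot10^{-5}$. At the base point $|p_i|+|q_i|+|p_j|+|q_j|<13.2$ for every pair.

The first and second derivatives of $\sqrt{1+t^2}$ are at most 1 in absolute value. Hence each of $\Delta p,\Delta q,\Delta P,\Delta Q$ moves by at most $2r$, and $\Delta P,\Delta Q$ differ from their linear approximations by at most $r^2$. So the three products in $N$ give a remainder of at most
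\[
3(2r)^2+(|\Delta p|+|\Delta q|)\,r^2<25.2\,r^2 .
\]

Next, $D_0$ is the ordinary Euclidean length of the vector $(\Delta p,\Delta q,W)$. Let $\mathbf v$ be this vector at the base point and let $\mathbf h$ be its increment. The components of $\mathbf h$ are at most $2r$, $2r$ and $13.2r+2r^2$ in absolute value, so $\|\mathbf h\|^2<185r^2$. Moreover $\mathbf h$ differs from its linear part by at most $2r^2$. The Cauchy--Schwarz inequality and the inequality $2\|\mathbf v\|\,\|\mathbf v+\mathbf h\|\le\|\mathbf v\|^2+\|\mathbf v+\mathbf h\|^2$ give
\[
0\le\|\mathbf v+\mathbf h\|-\|\mathbf v\|-\frac{\mathbf v\cdot\mathbf h}{\|\mathbf v\|}\le\frac{\|\mathbf h\|^2}{2\|\mathbf v\|}<\frac{185r^2}{1.92}<97r^2 .
\]
Thus the remainder of $f_{ij}$ is below $(25.2+97+2)r^2<125r^2=2\cdot10^{-7}$. This contributes less than $0.2$.

\medskip
\noindent(iv) \emph{The angle.} We have $|D_c^2-D_0^2|=|2c\,\Delta p\,\Delta q|\le|c|D_0^2$, and $D_0<17$ on $K$. Hence $|D_c-D_0|\le|c|D_0<17\cdot10^{-9}$. This contributes less than $0.02$.

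\medskip
The total is less than $0.95$, which proves (\ref{error}).

\subsection{The Poincar\'e--Miranda theorem}

The theorem of Poincar\'e and Miranda \cite{Miranda,Vrahatis} is the intermediate value theorem in $n$ variables. \emph{Let $g_1,\dots,g_n$ be continuous real functions on a box $\prod_k[-w_k,w_k]$. Suppose that each $g_k$ is positive on one of the two faces $x_k=\pm w_k$ and negative on the other. Then $g_1,\dots,g_n$ have a common zero in the box.}

Put $G_k=\sum m^{(k)}_{ij}F_{ij}$ for $k=1,2,3$. By (\ref{error}), $|G_k-M_k|$ is less than $\sum|m^{(k)}_{ij}|$ on $K$. These three sums are $20$, $288$ and $190$.

Every variable has exactly one bold entry in Table 3, and we assign to the variable the function approximated by that row. On the two faces of $K$ where the variable is extremal, the bold term takes two opposite values. Table 4 compares their absolute value with the largest possible sum of the other terms of the row, and with the error bound. For instance, its first line records that
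\[
2.88\cdot14=40.32\qquad\text{and}\qquad1.48\cdot7+3.31\cdot7+1.15\cdot5=39.28 .
\]

\begin{center}
\begin{tabular}{|c|c|r|r|r|}
\hline
variable & function & bold term & other terms & error\\ \hline
$\xi_3$ & $F_{34}$ & $40.32$ & $39.28$ & $1$\\
$\eta_3$ & $G_1$ & $148.26$ & $121.09$ & $20$\\
$\xi_4$ & $G_2$ & $422.59$ & $119.79$ & $288$\\
$\eta_4$ & $G_3$ & $383.05$ & $152.71$ & $190$\\
$\xi_5$ & $F_{56}$ & $174.40$ & $168.33$ & $1$\\
$\eta_5$ & $F_{57}$ & $154.08$ & $152.13$ & $1$\\
$\xi_6$ & $F_{46}$ & $93.60$ & $90.78$ & $1$\\
$\eta_6$ & $F_{36}$ & $61.62$ & $59.95$ & $1$\\
$\xi_7$ & $F_{37}$ & $128.70$ & $124.39$ & $1$\\
$\eta_7$ & $F_{47}$ & $85.40$ & $83.68$ & $1$\\ \hline
\end{tabular}

\smallskip
\textbf{Table 4.} Bounds on opposite faces of $K$ (the arithmetic is exact)
\end{center}

In every line the bold term exceeds the sum of the last two entries. So each function has the sign of its bold term on both faces, and the ten functions of Table 4 vanish together at some point of $K$.

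At this point seven of the $F_{ij}$ are zero, and the equations $G_1=G_2=G_3=0$ reduce to
\[
F_{45}=F_{35},\qquad 100F_{35}+2F_{67}=0,\qquad 15F_{35}+5F_{67}=0 .
\]
Hence $F_{35}=F_{45}=F_{67}=0$ as well, and system (\ref{system}) is solved with distinct $p_3,\dots,p_7$. Any two of the lines $\ell_1,\dots,\ell_7$ are therefore at distance 2, and the theorem is proved. \hfill$\square$

\section{Conclusions and open questions}

The proof is still numerical, but its arithmetic is limited to ten values of one formula, forty derivatives to two decimals, three row combinations and ten comparisons. It needs no expanded polynomials, no matrix inverse and no certification software. It does not explain how one would discover the base point.

All the arrangements obtained here lie close to the second solution of \cite{BLR}. We have not re-verified the first solution, since varying the angle already gives non-congruent sets. The authors of \cite{BLR} asked whether their solutions persist when the angle changes, and near the second solution the theorem gives a local affirmative answer. Our range of angles is very small. The computations of Pikhitsa and Choi \cite{PC} indicate that every angle in $(0,\pi)$ occurs, and we do not prove this. We also do not know an existence proof that is free of numerical data.

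\section{Acknowledgements}

The position of the first two axes and the base point are due to Boz\'oki, Lee and R\'onyai \cite{BLR}. Pikhitsa and Choi \cite{PC} build the contacts with one cylinder into their coordinates, and they describe an earlier numerical reduction by Pikhitsa \cite{Pikhitsa} to ten equations in angles. The coordinates (\ref{lines}) apply their idea to two cylinders at once. Applying Miranda's theorem to linear combinations of the equations is a standard method of validated numerics, see Moore and Kioustelidis \cite{MK}. What this paper adds is the short form (\ref{system}) of the equations and a verification small enough to print in full.

\end{document}
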